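\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dzero}{\mathcal D_0}

\title[Discrete Hardy constants in dimensions five to eight]
{A short proof of the sharp discrete Hardy inequality
in dimensions five to eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A12, 26D15, 47B39}
\keywords{Discrete Hardy inequality, lattice Laplacian, sharp constant,
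edge field, Newton expansion}

\begin{document}

\begin{abstract}
Alpay proved that the nearest-neighbor Hardy inequality on $\mathbb Z^d$
holds with the Euclidean constant $(d-2)^2/4$ when $5\le d\le8$.
We give a shorter, self-contained proof. One formula for the edge
factors covers dimensions five, six and seven, with no corrections near
the origin. In dimension eight we use factors whose vertex weight is
exactly $9/|x|^2$ for $|x|^2\ge10$. What remains is a tangent-line bound
for a cubic and a table of seventeen linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, and write $e_1,\dots,e_d$ for the coordinate vectors.
The energy and the Hardy mass of a finitely supported $u:\Z^d\to\C$ are
\[
 \E_d(u)=\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^2,
 \qquad
 \HH_d(u)=\sum_{x\ne0}\frac{|u(x)|^2}{|x|^2}.
\]
Let $\Dzero(\Z^d)$ consist of those $u$ with $u(0)=0$. We compare the
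lattice Hardy constant with its Euclidean counterpart:
\[
 \lambda_d=\inf_{0\ne u\in\Dzero(\Z^d)}\frac{\E_d(u)}{\HH_d(u)},
 \qquad C_d=\frac{(d-2)^2}{4}.
\]

Alpay \cite{AlpayThree} showed that $\lambda_3=C_3$. Lizama
\cite{LizamaSharp} obtained this independently, together with
$\lambda_4=C_4$ and $\lambda_d<C_d$ for $d\ge9$. In high dimensions
$\lambda_d$ grows only linearly \cite{Gupta2023}, and in fact
$\lambda_d/d\to2$ \cite{Gupta2026,HuangYe2026}. The four dimensions in
between were settled by Alpay \cite{AlpayLow}, who proved
\begin{equation}\label{eq:intro}
 \lambda_d=C_d,\qquad 5\le d\le8.
\end{equation}
A second proof, with quantitative remainders on the first shell, is due
to Lizama \cite{LizamaTransition}. It applies the same method to
different fields, and it also has a separate construction for $d=8$.

The purpose of this paper is to prove \eqref{eq:intro} with much less
computation. Both earlier proofs put positive factors $a_{xy}$ with
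$a_{xy}a_{yx}=1$ on the oriented edges, and then have to show that the
vertex weight $\sum_{y\sim x}(1-a_{xy})$ is at least $C_d/|x|^2$.
This estimate is the hard step in dimension eight. In \cite{AlpayLow}
it takes a quartic inequality, five auxiliary polynomials with
coefficients of up to eighteen digits, thirteen exceptional evaluations,
and a correction on $26$ symmetry classes.

We exchange the roles of the two conditions. The factor $a_{xy}$ is
written as a Newton expansion of order three in $|y|^2-|x|^2$. The
third-order term cancels between opposite neighbors, and the other terms
have radial sums. The vertex weight can therefore be made equal to
$9/|x|^2$ by inspection, and the third-order coefficient stays free.
We use that coefficient to obtain $a_{xy}a_{yx}\ge1$, which is all the
method needs. This inequality concerns a single edge and is symmetric in
its endpoints. It reduces to the positivity of a cubic whose
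coefficients involve numbers of at most six digits. No exceptional
evaluations occur, and the correction has $17$ classes.

The framework is taken from \cite{AlpayThree,AlpayLow}. In particular,
the edgewise decomposition, the affine minorant for pairs of opposite
neighbors, and the use of a positive function on a finite core are ideas
from those papers. For $d=5,6,7$ our field is a variant of the quadratic
field in \cite{AlpayLow}, with coefficients chosen so that the local
modifications made there become unnecessary. The main new ingredient is
the field in dimension eight.

Section~\ref{sec:main} contains the theorem and the plan of the proof,
and Section~\ref{sec:edge} the edge inequality.
Sections~\ref{sec:exterior} and~\ref{sec:local} deal with $d=5,6,7$, and
Section~\ref{sec:d8} with $d=8$. The upper bound is recalled in
Section~\ref{sec:upper}, and the pieces are assembled in
Section~\ref{sec:completion}. Appendix~\ref{app:identity} records the
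intermediate steps of one polynomial expansion.

\section{Main results}\label{sec:main}

The following is \cite[Theorem~2.1]{AlpayLow}.

\begin{theorem}[Sharp constants]\label{thm:main}
Let $5\le d\le8$. Then $\lambda_d=C_d$, and
\begin{equation}\label{eq:hardy}
 \E_d(u)>\frac{(d-2)^2}{4}\,\HH_d(u)
\end{equation}
for every nonzero $u\in\Dzero(\Z^d)$. If $d=5$ or $6$, then
\eqref{eq:hardy} holds for all nonzero finitely supported $u$, whatever
the value $u(0)$, and the constant is optimal in this class too.
\end{theorem}

\subsection{Main steps of the proof}

Let $\Omega$ be $\Z^d$ or $\Z^d\setminus\{0\}$, and let $x\sim y$ mean
$|x-y|=1$. An \emph{admissible field} on $\Omega$ is a family of numbers
$a_{xy}$, indexed by the ordered pairs of neighbors in $\Omega$, with
\[
 a_{xy}>0,\qquad a_{xy}a_{yx}\ge1.
\]
Its \emph{weight} is
\[
 W(x)=2d-\sum_{y\in\Omega,\ y\sim x}a_{xy},\qquad x\in\Omega.
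\]
By Lemma~\ref{lem:edge}, the energy dominates every such weight. The
theorem thus rests on two constructions and a standard upper bound.

\begin{proposition}[Dimensions five through seven]\label{prop:low}
For $d=5,6$, some admissible field on $\Z^d$ has $W(0)=0$ and
$W(x)\ge C_d/|x|^2$ for $x\ne0$. For $d=7$, some admissible field on
$\Z^7\setminus\{0\}$ has $W(x)\ge C_7/|x|^2$.
\end{proposition}

\begin{proposition}[Dimension eight]\label{prop:d8}
Some admissible field on $\Z^8\setminus\{0\}$ has $W(x)\ge9/|x|^2$.
\end{proposition}

\begin{proposition}[Continuum upper bound]\label{prop:upper}
One has $\lambda_d\le C_d$ for all $d\ge3$.
\end{proposition}

Throughout, an ordered pair $x\sim y$ is described by the integers
\[
 n=|x|^2,\qquad m=|y|^2,\qquad k=x\cdot(y-x),\qquad \delta=m-n=2k+1.
\]
As $y$ runs over the neighbors of $x$, the number $k$ runs over
$\pm x_1,\dots,\pm x_d$. Reversing the edge replaces $(n,k)$ by
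$(m,-k-1)$. It does not change
\[
 \mu=n+k=\frac{n+m-1}{2},\qquad \kappa=k(k+1).
\]
Since $k$ is an integer and $k^2\le n$, we have $0\le\kappa\le\mu$.

\section{The edge decomposition}\label{sec:edge}

For $a_{xy}a_{yx}=1$, the next lemma is the decomposition used in
\cite{AlpayThree,AlpayLow}. For $a_{xy}=h(y)/h(x)$, it is the usual
ground-state representation; see \cite{KPP}.

\begin{lemma}[Edge inequality]\label{lem:edge}
Let $W$ be the weight of an admissible field on $\Omega$. If
$u:\Z^d\to\C$ is nonzero, finitely supported, and vanishes outside
$\Omega$, then
\[
 \E_d(u)>\sum_{x\in\Omega}W(x)|u(x)|^2.
\]
\end{lemma}

\begin{proof}
Expand the squares in $\E_d(u)$. The difference of the two sides is the
sum, over the unoriented edges with both endpoints in $\Omega$, of
\[
 a_{xy}|u(x)|^2+a_{yx}|u(y)|^2
 -2\operatorname{Re}\bigl(u(x)\overline{u(y)}\bigr).
\]
Each term is nonnegative because $a_{xy}a_{yx}\ge1$. Choose $x$ of
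largest norm in the support of $u$, and a neighbor $y$ with $|y|>|x|$.
The term for this edge is $a_{xy}|u(x)|^2>0$.
\end{proof}

\section{The exterior weight in dimensions five through seven}
\label{sec:exterior}

Let $5\le d\le7$ and
\[
 r=\frac{d-2}{4},\qquad b=\frac d3,\qquad c=\frac{d-4}{3},
\]
so that $d=4r+2$ and $C_d=4r^2$. On every edge of $\Z^d$ put
\begin{equation}\label{eq:low-field}
 a_{xy}=\frac{P_{yx}}{P_{xy}},\qquad
 P_{xy}=\mu(\mu+1+rk)+b\kappa+c.
\end{equation}
If $k\ge-1$, then $P_{xy}\ge\mu^2-\mu/4+1/3>0$. If $k\le-2$, then
$\mu+1+rk\ge k^2+\frac94k+1>0$, and again $P_{xy}>0$. Hence the field is
admissible.

\begin{lemma}\label{lem:low-exterior}
The weight of \eqref{eq:low-field} satisfies $W(x)\ge C_d/|x|^2$
whenever $|x|^2\ge2$.
\end{lemma}

\begin{proof}
We have $P_{xy}-P_{yx}=r(2k+1)(n+k)$ and $P_{xy}=p_0+p_1k+p_2k^2$, where
\[
 p_0=n^2+n+c,\qquad p_1=(r+2)n+1+b,\qquad p_2=r+1+b.
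\]
Adding the values of $1-a_{xy}$ at $k=\pm x_j$ gives $2rN(s)/D(s)$, with
$s=x_j^2$ and
\[
 N(s)=(n+2s)(p_0+p_2s)-(2n+1)p_1s,\qquad
 D(s)=(p_0+p_2s)^2-p_1^2s.
\]
Here $D(x_j^2)>0$, being a product of two values of $P$. Set
$H=d-2rp_0/n^2$. From $n^2<p_0<2n^2$ we get $0<H<2r+2$. Define a
quadratic polynomial $Q(s)=q_0+q_1s+q_2s^2$ by
\[
 sQ(s)=p_0N(s)-(n-Hs)D(s).
\]
Since $\sum_j(n-Hx_j^2)=2rp_0/n$, it follows that
\[
 W(x)-\frac{C_d}{n}
 =\frac{2r}{p_0}\sum_{j=1}^d\frac{x_j^2\,Q(x_j^2)}{D(x_j^2)}.
\]
A nonzero square is either $1$ or at least $4$. So it is enough to show
that $Q(1)>0$, and that $Q(s)\ge Q(1)$ for $4\le s\le n$.

With $t=n-2$, the value of $n^2Q(1)$ is
\begin{align*}
 &\tfrac1{288}(18t^5+2661t^4+11817t^3+18910t^2+15577t+7049)&&(d=5),\\
 &\tfrac2{27}(144t^4+504t^3+525t^2+471t+340)&&(d=6),\\
 &\tfrac1{96}(6t^5+1233t^4+2825t^3-608t^2+349t+1379)&&(d=7).
\end{align*}
All three are positive, because $t$ is a nonnegative integer and hence
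$t^3\ge t^2$.

Now let $4\le s\le n$. As $q_2=Hp_2^2>0$, we have
$Q(s)-Q(1)\ge(s-1)(q_1+5q_2)$, where
\[
 q_1+5q_2=p_2(2p_0-np_2)+H\,(2p_0p_2+5p_2^2-p_1^2).
\]
The right side is affine in $H$, so we need only check its sign at $H=0$
and at $H=2r+2$. At $H=0$ it is positive, since $p_2<5$. At $H=2r+2$ it
is a quadratic in $n$. Rounding the coefficients down, we obtain the
lower bounds
\[
 4n^2-33n+189,\qquad 4n^2-48n+310,\qquad \tfrac{14}{5}n^2-69n+473
\]
for $d=5,6,7$, respectively. Each has negative discriminant.
\end{proof}

\section{The weight near the origin}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemma~\ref{lem:low-exterior}, only $|x|\le1$ remains. An edge at the
origin has $\mu=\kappa=0$, so both of its factors equal $1$, and
$W(0)=0$. For $|x|=1$, formula \eqref{eq:low-field} gives
\[
 W(x)=\frac{2(d-1)r}{2+c}+\frac{6r}{6+2r+2b+c}.
\]
This equals $\frac{1395}{469}>\frac94$ for $d=5$, and $\frac{321}{76}>4$
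for $d=6$. For $d=7$ it equals $\frac{94}{17}$. Restricting the field to
$\Z^7\setminus\{0\}$ raises this value by $1$, to
$\frac{111}{17}>\frac{25}{4}$, and does not affect the weight at
$|x|>1$.
\end{proof}

\section{Dimension eight}\label{sec:d8}

\subsection{A field with exact weight}

If $n=|x|^2\ge10$, define for every neighbor $y$ of $x$
\begin{equation}\label{eq:newton}
 a_{xy}=1-A_1\binom{\delta}{1}+A_2\binom{\delta}{2}-A_3\binom{\delta}{3},
\end{equation}
where
\begin{gather*}
 A_1=\frac{3}{2n}-\frac{75}{64n^2},\qquad
 A_2=\frac{15}{4n^2}-\frac{75}{16n^3},\\
 A_3=\frac{75\,(28n^2-130n+88k^2+81)}{256\,n^3Z},\qquad
 Z=n^2-5n+6k^2+2.
\end{gather*}
The three binomial coefficients are $2k+1$, $2k^2+k$ and $(4k^3-k)/3$.
Over the sixteen neighbors of $x$, the first sums to $16$ and the second
to $4n$. The last term of \eqref{eq:newton} is odd in $k$ and drops out.
Therefore
\begin{equation}\label{eq:exact}
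 W(x)=16A_1-4nA_2=\frac9n,\qquad n\ge10.
\end{equation}
Moreover, $Z,A_1,A_2,A_3$ are positive for $n\ge10$, so that
\begin{equation}\label{eq:inward}
 a_{xy}>1\qquad\text{if }\delta<0.
\end{equation}

\begin{remark}[Choice of the coefficients]
The leading terms of $A_1$ and $A_2$ come from the Euclidean ground
state $n^{-3/2}$, and \eqref{eq:exact} determines $A_2$ from $A_1$.
The number $75/64$ and the leading term of $A_3$ make $a_{xy}a_{yx}-1$
vanish to order $n^{-2}$. The other constants were adjusted to make what
is left small and positive. The proof does not depend on this
explanation.
\end{remark}

\subsection{The exterior estimate}

\begin{lemma}\label{lem:product}
If $x\sim y$ and $|x|^2,|y|^2\ge10$, then $a_{xy}$ and $a_{yx}$ are
positive, and $a_{xy}a_{yx}>1$.
\end{lemma}

\begin{proof}
One of the two factors is positive by \eqref{eq:inward}, so it suffices
to treat the product. Let $Z'$ be the value of $Z$ on the reversed edge.
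Multiplying out, as detailed in Appendix~\ref{app:identity}, we find
\begin{equation}\label{eq:product}
 a_{xy}a_{yx}-1=\frac{125\,\delta^2}{4096\,n^3m^3ZZ'}\,(F+\kappa G),
 \qquad G=g_0-g_1\kappa+g_2\kappa^2-g_3\kappa^3,
\end{equation}
where
\begin{align*}
 F&=\tfrac34\,\mu(\mu^2-5\mu+2)(4\mu^3+44\mu^2-802\mu+1085),\\
 g_0&=36\mu^5+228\mu^4+12636\mu^3-\tfrac{171673}{4}\mu^2
      +\tfrac{121405}{4}\mu-\tfrac{42315}{16},\\
 g_1&=20\mu^4+4772\mu^3+70542\mu^2-135674\mu+38227,\\
 g_2&=8728\mu^2+161368\mu-127753,\\
 g_3&=129268.
\end{align*}
Since $\mu\ge10$, we have $4\mu^2+44\mu>802$, and so $F>0$. This settles
the case $\kappa=0$. If $\kappa>0$, then $|m-n|\ge3$, and hence
$t=\mu-11\ge0$. We compare the cubic $G$ with its tangent line at
$\theta=(\mu-1)/3$:
\[
 G=L_0+L_1\kappa+(\kappa-\theta)^2\bigl[g_2-g_3(\kappa+2\theta)\bigr].
\]
As $\kappa+2\theta<5\mu/3$, the bracket exceeds
$8728\mu^2-54079\mu-127753$, which is positive for $\mu\ge11$.
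Expanding in $t$ and rounding each coefficient down gives
\begin{align*}
 L_0&=g_0-g_2\theta^2+2g_3\theta^3\\
    &\ge36t^5+1238t^4+17142t^3+123368t^2+460885t+630429,\\
 L_1&=-g_1+2g_2\theta-3g_3\theta^2\\
    &\ge-20t^4+166t^3+8148t^2+41396t-12127.
\end{align*}
Because $0\le\kappa\le t+11$, we conclude that
\[
 -L_1\kappa\le(t+11)(20t^4+12127)=20t^5+220t^4+12127t+133397<L_0.
\]
Thus $G>0$.
\end{proof}

\subsection{The correction near the origin}

The factors $a_{xy}$ have still to be chosen for $x$ in
\[
 S=\{x\in\Z^8:1\le|x|^2\le9\}.
\]
Up to signs and the order of the coordinates, $S$ has the seventeen
points listed in Table~\ref{tab:core}. There an exponent indicates a
repeated coordinate, and zeros are not written. To list the neighbors of
a point, note that each zero coordinate can become $\pm1$, and each
coordinate of absolute value $i\ge1$ can move to absolute value $i-1$ or
$i+1$.

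\begin{proof}[Proof of Proposition~\ref{prop:d8}]
Let $x\in S$ and $y\sim x$. If $|y|^2\ge10$, then $(n,m)$ is one of the
ten pairs in Table~\ref{tab:cross}, and $a_{yx}$ is already given by
\eqref{eq:newton}. Take $a_{xy}$ from that table; in each case
$a_{xy}a_{yx}\ge1$. If $y\in S$, take $a_{xy}=h(y)/h(x)$, where $h$ is
constant on symmetry classes and has the values in Table~\ref{tab:core}.
By Lemma~\ref{lem:product}, we now have an admissible field on
$\Z^8\setminus\{0\}$. By \eqref{eq:exact}, its weight is $9/|x|^2$
outside $S$.

For $x\in S$ we have $W(x)-9/n=D_x-I_x/h(x)$, where
\[
 D_x=16-\frac9n-\sum_{y\sim x,\ |y|^2\ge10}a_{xy},
 \qquad
 I_x=\sum_{y\sim x,\ y\in S}h(y).
\]
The last two columns of Table~\ref{tab:core} show that
$I_x\le D_xh(x)$ for every class, as required.

For instance, the neighbors of $x=(2,1^4)$ in $S$ are $(1^5)$ once,
$(2,1^3)$ four times and $(2,1^5)$ six times. Of the other five
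neighbors, four have $m=11$ and one has $m=13$. Hence
\begin{align*}
 D_x&=16-\tfrac98-4\cdot0.6242-0.5110=11.8672,\\
 I_x&=12456+4\cdot8211+6\cdot5393=77658\le11.8672\cdot6544.\qedhere
\end{align*}
\end{proof}

\begin{table}[htbp]
\centering
\caption{Edges leaving $S$. The decimals $a_{xy}$ are exact by
definition. The values $a_{yx}$ come from \eqref{eq:newton} and are
rounded down.}
\label{tab:cross}
\small
\begin{tabular}{ccc@{\qquad\quad}ccc}
\toprule
$(n,m)$&$a_{yx}$&$a_{xy}$&$(n,m)$&$a_{yx}$&$a_{xy}$\\
\midrule
$(9,10)$&1.179524&0.8478&$(6,11)$&2.224211&0.4496\\
$(7,10)$&1.686233&0.5931&$(7,12)$&2.076024&0.4817\\
$(8,11)$&1.602060&0.6242&$(8,13)$&1.957289&0.5110\\
$(9,12)$&1.535334&0.6514&$(9,14)$&1.860421&0.5376\\
$(5,10)$&2.413145&0.4144&$(9,16)$&2.146536&0.4659\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{The function $h$ on $S$. The entries $D_x$ are exact, except
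for the two with $n=7$, which are rounded down. The last column is
computed from the tabulated $D_x$.}
\label{tab:core}
\small
\begin{tabular}{lrrrr}
\toprule
$x$&$h(x)$&$D_x$&$I_x$&$\lfloor D_xh(x)\rfloor$\\
\midrule
$(1)$     &100000& 7.0000&699940&700000\\
$(1^2)$   & 48330&11.5000&555772&555795\\
$(1^3)$   & 27126&13.0000&352630&352638\\
$(1^4)$   & 17527&13.7500&240996&240996\\
$(1^5)$   & 12456&14.2000&176875&176875\\
$(1^6)$   &  9420&14.5000&136590&136590\\
$(1^7)$   &  7374&10.5625& 77882& 77887\\
$(1^8)$   &  5971& 9.8814& 58992& 59001\\
$(2)$     & 23320&13.7500&320620&320650\\
$(2,1)$   & 15130&13.7856&208555&208576\\
$(2,1^2)$ & 10790&14.0504&151594&151603\\
$(2,1^3)$ &  8211&12.4532&102249&102253\\
$(2,1^4)$ &  6544&11.8672& 77658& 77658\\
$(2,1^5)$ &  5393& 7.8142& 42140& 42141\\
$(2^2)$   &  7425&13.8530&102848&102858\\
$(2^2,1)$ &  6049& 4.7954& 29005& 29007\\
$(3)$     &  8800& 2.6649& 23320& 23451\\
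\bottomrule
\end{tabular}
\end{table}

\section{Proof of the continuum upper bound}\label{sec:upper}

We include the usual scaling argument, which is also the one in
\cite{AlpayThree,AlpayLow}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take a nonzero real $g\in C_c^\infty(\R)$. Then
$\varphi(x)=|x|^{-(d-2)/2}g(\log|x|)$ belongs to
$C_c^\infty(\R^d\setminus\{0\})$, and $u_R(x)=\varphi(x/R)$ belongs to
$\Dzero(\Z^d)$. The difference quotients of $\varphi$ converge uniformly
to its partial derivatives, with supports in a fixed compact set. So, as
$R\to\infty$, the Riemann sums $R^{2-d}\E_d(u_R)$ and
$R^{2-d}\HH_d(u_R)$ tend to $\int|\nabla\varphi|^2\dd x$ and
$\int\varphi^2|x|^{-2}\dd x$. Using polar coordinates and $\int gg'=0$,
we get
\[
 \lambda_d\le
 \frac{\int_\R\bigl(g'-\frac{d-2}{2}g\bigr)^2}{\int_\R g^2}
 =C_d+\frac{\int_\R(g')^2}{\int_\R g^2}.
\]
Replacing $g$ by $g(\cdot/L)$ divides the last fraction by $L^2$.
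Now let $L\to\infty$.
\end{proof}

\section{Proof of the main results}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:edge} to the fields of
Propositions~\ref{prop:low} and~\ref{prop:d8}. This gives the strict
inequality \eqref{eq:hardy} for every nonzero finitely supported $u$
when $d=5,6$, and for every nonzero $u\in\Dzero(\Z^d)$ when $d=7,8$.
In particular $\lambda_d\ge C_d$. By Proposition~\ref{prop:upper}, no
larger constant works on $\Dzero(\Z^d)$, and hence none works on a class
containing it.
\end{proof}

\begin{remark}[Further problems]
The proof in dimension eight still contains a finite numerical check,
and we do not know how to avoid one. Also, our weight equals $9/|x|^2$
outside $S$. For remainder weights that are positive at every vertex,
which go beyond Theorem~\ref{thm:main}, we refer to
\cite{AlpayLow,LizamaTransition}.
\end{remark}

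\appendix

\section{The dimension-eight identity}\label{app:identity}

Once denominators are cleared, \eqref{eq:product} is an identity between
polynomials in $n$ and $k$. The following steps allow it to be checked
by hand. Formula \eqref{eq:newton} reads
\[
 n^3Z\,a_{xy}=MZ+\tfrac{125}{256}\,TJ,
\]
where $T=\delta(\delta-1)(\delta-2)$, $J=8k^2-n-\frac52$, and
\[
 M=n^3-\tfrac32\delta n^2+\tfrac{15}{64}\delta(8\delta-3)n
   -\tfrac{25}{128}\delta(\delta-1)(7\delta-2).
\]
Let a prime denote the substitution $(n,k)\mapsto(m,-k-1)$. Inserting
$n=\mu-k$ and $m=\mu+k+1$, and reducing by $k^2=\kappa-k$, one finds
\begin{gather*}
 MM'-n^3m^3=\tfrac{125}{4096}\delta^2\Lambda,\qquad
 TT'=-4\delta^2\kappa(4\kappa-3),\\
 TM'=\tfrac{\delta}{16}(\kappa U+kV),\qquad JZ'=X+(k+1)Y,
\end{gather*}
where, with $\zeta=\mu^2-5\mu+2$,
\begin{align*}
 \Lambda&=-93\mu^2+330\mu+(1764\mu-880)\kappa-4116\kappa^2,\\
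 U&=64\mu^3-288\mu^2-162\mu-275+(1056\mu-368)\kappa,\\
 V&=-96\mu^3+144\mu^2-\tfrac{225}{2}\mu
    +(384\mu^2-1110\mu+25)\kappa+1436\kappa^2,\\
 X&=(\tfrac92-\mu)\zeta+(8\mu^2-61\mu+\tfrac{67}{2})\kappa+56\kappa^2,\\
 Y&=-9\mu^2+28\mu-19+(16\mu-33)\kappa.
\end{align*}
In the same way,
\begin{align*}
 ZZ'&=(\mu^2-3\mu+4)\zeta+(10\mu^2-64\mu+38)\kappa+49\kappa^2,\\
 JJ'&=(\mu-\tfrac92)(\mu+\tfrac52)-(16\mu+33)\kappa+64\kappa^2.
\end{align*}
The mixed terms of the product combine to
\[
 TM'JZ'+T'MJ'Z=\tfrac{\delta^2}{16}(VX+\kappa UY).
\]
Consequently $n^3m^3ZZ'(a_{xy}a_{yx}-1)$ is $\frac{125}{4096}\delta^2$
times
\[
 \Lambda ZZ'+VX+\kappa UY-125\kappa(\kappa-\tfrac34)JJ'.
\]
The coefficients of $\kappa^0,\dots,\kappa^4$ in this expression are
$F$, $g_0$, $-g_1$, $g_2$ and $-g_3$.

\end{document}
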